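\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Fit}{Fit}

\begin{document}

\title[Pairwise generating sets of soluble groups]{On the size of pairwise generating sets of finite soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite non-cyclic group with two generators. Write $\omega(G)$ for the largest number of elements any two of which generate $G$, and $\sigma(G)$ for the least number of proper subgroups needed to cover $G$. We prove that, if $G$ is soluble, then $\sigma(G)\leq\omega(G)^{700\log_2\omega(G)}$. We also give a condition on the chief factors, with no restriction on the Fitting height, under which $\omega(G)=\sigma(G)$. Moreover, we bound $\sigma(G)$ in terms of $\omega(G)$ for insoluble groups, provided that no non-abelian chief factor occurs with almost the largest possible multiplicity.
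\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and logarithms are to base $2$. Let $G$ be a non-cyclic $2$-generated group. A subset of $G$ is \emph{pairwise generating} if any two of its elements generate $G$, and $\omega(G)$ denotes the largest cardinality of such a subset. The \emph{covering number} $\sigma(G)$ is the least number of proper subgroups with union $G$.

If $G=\langle x,y\rangle$ then $\{x,y,xy\}$ is pairwise generating. No two members of a pairwise generating set share a proper subgroup. Hence $3\leq\omega(G)\leq\sigma(G)$, and the basic problem is to decide how far the second inequality can be reversed.

The two numbers agree for many symmetric, alternating and linear groups (\cite{B}, \cite{S}, \cite{BEGHM}). F.~Fumagalli, M.~Garonzi and P.~Gheri \cite{FGG} showed that $\sigma(A_n)/\omega(A_n)$ tends to $1$ along the composite degrees. For soluble $G$, M.~J.~Tomkinson \cite{T} proved that $\sigma(G)=q+1$, where $q$ is the least order of a chief factor with more than one complement. A.~Lucchini and A.~Mar\'oti \cite{LM} proved that $\omega(G)=\sigma(G)$ if the Fitting height is at most $2$, and left the general soluble case open. For soluble groups of larger Fitting height we know of no earlier lower bound for $\omega(G)$ that tends to infinity with $\sigma(G)$. Our main result gives one for all soluble groups.

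\begin{teor}\label{main}
Let $G$ be a non-cyclic $2$-generated soluble group. Then
$$\sigma(G)\leq\omega(G)^{700\log\omega(G)}.$$
\end{teor}

Thus such a group either has a large pairwise generating set or is a union of few proper subgroups. This may be compared with B.~H.~Neumann's theorem on pairwise non-commuting elements \cite{N}. Solubility cannot be dropped: if $G$ is the largest $2$-generated direct power of $A_n$, then $\omega(G)\leq(1+o(1))n$ by \cite{LM}, whereas $\sigma(G)=\sigma(A_n)\geq2^{n-2}$ for $n>9$ by \cite{GL} and \cite{M}.

The same method gives exact values.

\begin{teor}\label{exact}
Let $G$ be a non-cyclic $2$-generated soluble group and write $\sigma(G)=q+1$. Suppose that for every complemented non-central chief factor $A$ the field $F=\End_G(A)$ satisfies
$$|F|\geq q\qquad\text{or}\qquad\dim_FA\geq24(q+1)\log(q+1).$$
Then $\omega(G)=\sigma(G)$.
\end{teor}

This contains the theorem of Lucchini and Mar\'oti, and it applies for instance whenever $|G'|$ has no prime divisor below $q$.

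Our third result concerns insoluble groups. Two non-abelian chief factors are \emph{$G$-equivalent} if they are $G$-isomorphic to each other, or to the two minimal normal subgroups of a primitive quotient of $G$. Let $\delta_G(N)$ be the number of factors in a chief series that are $G$-equivalent to $N$. If $G$ is $2$-generated then $\delta_G(N)\leq|N|$ (see \cite{DL2}).

\begin{teor}\label{general}
For every integer $m$ there is an integer $f(m)$ with the following property. Let $G$ be a non-cyclic $2$-generated group such that $\delta_G(N)\leq|N|/(\log|N|)^2$ for every non-abelian chief factor $N$. If $\sigma(G)>f(m)$, then $\omega(G)\geq m$.
\end{teor}

We do not decide whether $\omega(G)=\sigma(G)$ for every soluble group, nor whether the condition on $\delta_G(N)$ can be removed. Only Theorem \ref{general} depends on the classification of the finite simple groups.

The reduction of generation problems to linear algebra over a crown goes back to Gasch\"utz, and was used for generating pairs in \cite{LM} and \cite{CL}. In our setting it leads to the problem of extending a family of subspaces to a partial spread. A greedy choice solves this over large fields. The main work, in Lemmas \ref{common}--\ref{small}, is to solve it over small fields.

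\section{Technical lemmas}

In this section $m\geq4$ is an integer and $F$ is a field with $s$ elements. We often use the following estimate. If $a\leq b$, then $a$ independent uniformly random vectors of $F^b$ are linearly dependent with probability at most
\begin{equation}\label{dep}
\sum_{j=0}^{a-1}s^{j-b}<\frac{s^{a-b}}{s-1}.
\end{equation}

A \emph{system of rank $n$} is a tuple $(U;C_1,\ldots,C_m)$, where $U$ is an $F$-space with $n\leq\dim U\leq3n/2$, and the $C_i$ are subspaces of $U$ of codimension at most $n$ such that $C_i\cap C_j=0$ for $i\neq j$. Note that $\dim C_i\leq n$ for all $i$. The system is \emph{extendable} if a $2n$-dimensional space $V\geq U$ has $n$-dimensional subspaces $W_1,\ldots,W_m$ with
$$W_i\cap W_j=0\quad(i\neq j),\qquad W_i\cap U=C_i.$$
This does not depend on the choice of $V$.

One may try to construct the $W_i$ in turn. Suppose that $W_1,\ldots,W_{k-1}$ have been found, and let $Y_0,Y_1,\ldots,Y_{k-1}$ be the images of $U,W_1,\ldots,W_{k-1}$ in $V/C_k$. Then $\dim Y_0\leq n$. For $1\leq j<k$ we have $W_j\cap C_k=C_j\cap C_k=0$, so $\dim Y_j=n$. It is enough to find
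\begin{equation}\label{step}
X\leq V/C_k\quad\text{with}\quad\dim X=n-\dim C_k,\qquad X\cap Y_j=0\quad(0\leq j<k),
\end{equation}
since the preimage of $X$ then serves as $W_k$.

\begin{lemma}\label{field}
A system of rank $n$ is extendable if $s\geq m$. When $\dim U=n$ it is also extendable if $s=m-1$, provided that $n\geq2$ or some $C_i$ is non-zero.
\end{lemma}

\begin{proof}
In a space of dimension $e\geq2$, the first of $s$ hyperplanes covers $s^{e-1}$ vectors and each further one adds at most $s^{e-1}-s^{e-2}$. So at least $(s-1)s^{e-2}$ non-zero vectors remain. In particular the space is not the union of $s$ proper subspaces and one subspace of codimension at least $2$.

Build $X$ in \eqref{step} one vector at a time, choosing each new vector outside all the subspaces $X+Y_j$. These are proper as long as $\dim X<n-\dim C_k$, so the construction succeeds if $k\leq s$.

Now let $\dim U=n$ and $s=m-1$. If some $C_i$ is non-zero, assume that $C_m$ is. For $k=m$ the subspace $X+Y_0$ then has codimension at least $2$ at each stage, and the construction succeeds again. If all $C_i$ are zero and $n\geq2$, regard $V$ as a plane over the field with $s^n$ elements, with $U$ as one of its lines. There are $s^n\geq m$ other lines.
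\end{proof}

The next lemma replaces the size of the field by the size of the dimension.

\begin{lemma}\label{common}
Let $k<m$ and let $Y_0,Y_1,\ldots,Y_k$ be subspaces of codimension $d$ in a finite-dimensional $F$-space $V$. Suppose that $Y_i+Y_j=V$ for $1\leq i<j\leq k$. If $d\geq6m\log m$, then $Y_0,\ldots,Y_k$ have a common complement.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. Let $P_i\leq V^*$ be the annihilator of $Y_i$. It has dimension $d$, and $P_i\cap P_j=0$ for $1\leq i<j$. Hence at most one of the spaces $P_0\cap P_j$ with $j\geq1$ has dimension greater than $d/2$. After renumbering,
\begin{equation}\label{far}
\dim(P_a\cap P_b)\leq d/2\qquad\text{whenever }b\geq2\text{ and }a\neq b.
\end{equation}
Put $\lambda=\lceil\log m\rceil+1$, so that $m(\lambda+1)\leq d/2$. Choose $v_1,\ldots,v_{d-\lambda}\in V$ uniformly and independently, and let $Q_i$ consist of the elements of $P_i$ that vanish on all of them. We claim that, with positive probability,
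\begin{enumerate}
\item[(a)] $\dim Q_i=\lambda$ for all $i$;
\item[(b)] the sum of the $k$ spaces $Q_0+Q_1,\ Q_2,\ \ldots,\ Q_k$ is direct.
\end{enumerate}
Condition (a) says that the chosen vectors are linearly independent modulo each $Y_i$. By \eqref{dep} it fails with probability less than $m2^{-\lambda}\leq1/2$.

If (b) fails, there is a relation $\sum_{i\in J}\xi_i=0$ with $0\neq\xi_i\in Q_i$, where $J$ contains an index $b\geq2$. Take one with $|J|$ least, and put $\rho=|J|-1$. Then the $\xi_i$ span a space of dimension exactly $\rho$. Otherwise they would also satisfy a non-trivial relation not involving $\xi_b$, and subtracting a multiple of it would give a shorter relation that still involves $\xi_b$.

Fix $J$, $b$ and another index $a\in J$. By \eqref{far}, at most $s^{(\rho-1)d+d/2}$ tuples in $\prod_{i\in J}P_i$ have sum zero: choose the entries other than $\xi_a,\xi_b$ first. A tuple spanning a space of dimension $\rho$ vanishes on all the chosen vectors with probability $s^{-\rho(d-\lambda)}$. Summing over $J$, we see that (b) fails with probability at most
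$$2^{k+1}s^{k\lambda-d/2}\leq2^{m(\lambda+1)-\lambda-d/2}\leq2^{-\lambda}<1/2.$$
This proves the claim.

Fix vectors satisfying (a) and (b). Two subspaces of equal dimension always have a common complement, so some linear map $Q_0+Q_1\to F^\lambda$ is injective on both $Q_0$ and $Q_1$. By (b) it extends to a linear map $V^*\to F^\lambda$ that is injective on every $Q_i$. This map is evaluation at certain vectors $w_1,\ldots,w_\lambda\in V$. No non-zero element of any $P_i$ vanishes on $X=\langle v_1,\ldots,v_{d-\lambda},w_1,\ldots,w_\lambda\rangle$. Thus $X+Y_i=V$ for all $i$, and $\dim X\leq d$.
\end{proof}

\begin{lemma}\label{large}
A system of rank $n\geq24m\log m$ is extendable.
\end{lemma}

\begin{proof}
Number the subspaces so that $C_1$ has the largest dimension. For $k=1$ there is only one subspace to avoid in \eqref{step}, so $W_1$ exists. For $k\geq2$ we have $\dim C_k\leq\frac12\dim U\leq3n/4$. Enlarge $Y_0$ to dimension $n$. Then $Y_0,\ldots,Y_{k-1}$ all have codimension $n-\dim C_k\geq6m\log m$ in $V/C_k$. Any two of $Y_1,\ldots,Y_{k-1}$ span $V/C_k$, because any two of the $W_j$ span $V$. Lemma \ref{common} provides $X$.
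\end{proof}

When the $C_i$ are small, $m$ may be far larger than $n$. The use of the Frobenius map in the next proof is modelled on the standard example of a scattered subspace (see \cite{BL}).

\begin{lemma}\label{small}
Consider a system of rank $n$ with $\dim U=n$. Let $c$ be a positive integer with $\dim C_i\leq c$ for all $i$. If $n\geq16c\log m$, then the system is extendable.
\end{lemma}

\begin{proof}
We shall find linear maps $\alpha_i:U\to U$ with $\ker\alpha_i=C_i$ and with $\alpha_i-\alpha_j$ invertible for $i\neq j$. Their graphs in $U\oplus U$ are then the required subspaces.

Let $k$ be least with $s^k\geq8m^2$, let $E$ be the extension of $F$ of degree $k$, and put $\mu=2c+1$. Since $k\leq4\log m$, we have $n\geq k\mu+k$. Choose an $F$-linear map $\pi:U\to E^\mu$ at random. By \eqref{dep}, it fails to be surjective with probability less than $1/|E|$. For each pair $i\neq j$, it sends an $F$-basis of $C_i\oplus C_j$ to an $E$-dependent family with probability less than $1/|E|$. So we can fix $\pi$ for which none of these events occurs. Put $D_i=\pi(C_i)$.

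Let $\phi:E^\mu\to E^\mu$ raise each coordinate to the power $s$; this map is $F$-linear. An $F$-basis of $D_i$ is $E$-independent, so there are $E$-linear endomorphisms of $E^\mu$ that agree with $\phi$ on $D_i$. Choose one, $\Lambda_i$, uniformly at random and independently for each $i$. Then $K_i=\ker(\phi-\Lambda_i)$ is an $F$-subspace containing $D_i$. We claim that
\begin{equation}\label{quarter}
\Pr(K_i=D_i)\geq1/4.
\end{equation}

First, $F$-independent vectors of $K_i$ are $E$-independent. Indeed, suppose $u=\sum a_ju_j$, where $u,u_j\in K_i$, $a_j\in E$ and the $u_j$ are $E$-independent. Applying $\phi-\Lambda_i$ gives $\sum(a_j^s-a_j)\phi(u_j)=0$, so all $a_j$ lie in $F$.

Consequently $K_i\setminus D_i$ lies outside the $E$-span of $D_i$. Each vector outside this span belongs to $K_i$ with probability $|E|^{-\mu}$, so the expected size of $K_i\setminus D_i$ is less than $1$. If this set is non-empty, it has at least $(s-1)|D_i|$ elements. This proves \eqref{quarter} unless $s=2$ and $D_i=0$.

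In that case put $z=|K_i|$, and let $f_j$ be the number of $F$-independent $j$-tuples in $K_i$. Thus $f_1=z-1$, $f_2=(z-1)(z-2)$ and $f_3=(z-1)(z-2)(z-4)$. These tuples are $E$-independent, so for $j\leq3$ the expectation of $f_j$ is $\prod_{l=0}^{j-1}(1-|E|^{l-\mu})$, which lies between $0.99$ and $1$. The quantity
$$1-f_1+\frac{f_2}{3}-\frac{f_3}{21}=-\frac{(z-2)(z-4)(z-8)}{21}$$
equals $1$ for $z=1$ and is non-positive for every other power of $2$. Taking expectations gives $\Pr(z=1)\geq0.33-1/21>1/4$, and \eqref{quarter} follows.

For $i\neq j$ the $E$-spans of $D_i$ and $D_j$ meet trivially. Hence $\Lambda_i-\Lambda_j$ is uniformly distributed in $\End_E(E^\mu)$, and by \eqref{dep} it is singular with probability less than $1/(|E|-1)$. Now condition on the independent events $K_i=D_i$, for $1\leq i\leq m$. By \eqref{quarter}, the conditional probability that some difference is singular is less than $16\binom m2/(|E|-1)<1$. So we can fix the $\Lambda_i$ with $K_i=D_i$ for all $i$ and with all differences invertible.

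Finally write $U=E^\mu\oplus\ker\pi$, with $\pi$ as the first projection. Identify $\ker\pi$ with the extension of $F$ of degree $n-k\mu\geq k$, and choose distinct non-zero elements $\gamma_1,\ldots,\gamma_m$ in this field. Since $\pi$ is injective on $C_i$, there is an $F$-linear map $\psi_i:E^\mu\to\ker\pi$ with $C_i=\{(u,\psi_i(u)):u\in D_i\}$. Set
$$\alpha_i(u,w)=\bigl((\phi-\Lambda_i)u,\ \gamma_i(w-\psi_i(u))\bigr).$$
Then $\ker\alpha_i=C_i$. Also $\alpha_i-\alpha_j$ is block triangular, with invertible diagonal blocks $\Lambda_j-\Lambda_i$ and $\gamma_i-\gamma_j$.
\end{proof}

Our last lemma says that a soluble linear group either has small fixed spaces or has a small quotient. We use the theorem of P\'alfy and Wolf \cite[Theorem 3.5]{MW}: a soluble group with a finite faithful completely reducible module $B$, possibly of mixed characteristic, has order at most $|B|^{9/4}$. In particular a soluble primitive permutation group of degree $b$ has order at most $b^{13/4}$.

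\begin{lemma}\label{clifford}
Let $H\leq\GL_n(F)$ be soluble and absolutely irreducible on $A=F^n$. Let $H_0$ be a normal subgroup of $H$ with cyclic quotient. Then there is a divisor $t$ of $n$ such that
\begin{enumerate}
\item $\dim C_A(h)\leq n/t$ whenever $H=\langle h\rangle H_0$;
\item either $t=n$, or $H$ has a normal subgroup of index at most $t\,n^{13t/2}$ that does not contain $H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure of $F$. Since $H/H_0$ is cyclic, Clifford theory shows that the restriction of the module to $H_0$ is a direct sum of pairwise non-isomorphic irreducible modules $M_1,\ldots,M_t$, permuted transitively by $H$. An element $h$ as in (1) permutes them in a single cycle. A vector fixed by $h$ is therefore determined by its component in $M_1$, which gives (1).

Suppose that $e=\dim M_1=n/t$ exceeds $1$. The stabilizer $H_1$ of $M_1$ has index $t$ in $H$. We claim that $H_1$ has a quotient $T$ of order at most $e^{13/2}$ in which $H_0$ has non-trivial image.

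If $H_1$ is imprimitive on $M_1$, take a system of imprimitivity with the least number $b>1$ of blocks, and let $T$ be the group induced on the blocks. It is primitive, so $|T|\leq b^{13/4}\leq e^{13/4}$. The irreducible group $H_0$ is transitive on the blocks.

Otherwise let $P$ be the primitive linear group induced by $H_1$ on $M_1$, and let $T=P/Z(P)$. Every abelian normal subgroup of $P$ is scalar. By the structure theory of such groups \cite[Sections 1 and 2]{MW}, $B=\Fit(P)/Z(P)$ has order at most $e^2$ and is a faithful completely reducible module for $P/\Fit(P)$. Hence $|T|\leq|B|^{13/4}\leq e^{13/2}$. The group $H_0$ is irreducible on $M_1$, so it does not act by scalars. This proves the claim.

The kernel of $H_1\to T$ has at most $t$ conjugates in $H$, all contained in the normal subgroup $H_1$. Their intersection has index at most $t|T|^t$ in $H$ and does not contain $H_0$.
\end{proof}

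\section{Proof of Theorem \ref{main}}

\subsection{Lifting pairwise generating sets}

Let $G$ be a $2$-generated group, not necessarily soluble, and let $m\geq4$. We say that $x_1,\ldots,x_m$ \emph{pairwise generate $G$ modulo} a normal subgroup $K$ if $\langle x_i,x_j\rangle K=G$ whenever $i\neq j$.

Let $A$ be a non-central abelian chief factor, written additively. Put $F=\End_G(A)$, $n=\dim_FA$ and $H=G/C_G(A)$. Let $Z^1(G,A)$ be the $F$-space of cocycles, that is, of maps $\zeta:G\to A$ with $\zeta(gh)=\zeta(g)+g\zeta(h)$. The zeros of a cocycle form a subgroup, so $\dim Z^1(G,A)\leq2n$. Let $U=Z^1(H,A)$ be the subspace of cocycles vanishing on $C_G(A)$, and for $x\in G$ put
$$U(x)=\{\zeta\in U:\zeta(x)=0\}.$$
We have $\dim U=n+\dim H^1(H,A)$.

If $H$ is soluble, then a minimal normal subgroup of $H$ has order coprime to $|A|$ and fixes no non-zero vector, so $H^1(H,A)=0$. In this case $U$ is the space of coboundaries, and identifying it with $A$ turns $U(x)$ into $C_A(x)$. For arbitrary $H$, a theorem of Guralnick and Hoffman \cite{GH} gives $\dim H^1(H,A)\leq n/2$.

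Hence, if $x_1,\ldots,x_m$ pairwise generate $G$ modulo $C_G(A)$, then
$$(U;U(x_1),\ldots,U(x_m))$$
is a system of rank $n$. We call it the \emph{system of $x_1,\ldots,x_m$ at $A$}.

\begin{prop}\label{lift}
Let $y_1,\ldots,y_m$ pairwise generate $G$ modulo $G'$. Assume the following.
\begin{enumerate}
\item[(i)] If $A$ is a complemented non-central abelian chief factor, and elements $x_i\in y_iG'$ pairwise generate $G$ modulo $C_G(A)$, then their system at $A$ is extendable.
\item[(ii)] If $X/Y$ is a non-abelian chief factor and $\langle x,y\rangle X=G$, then the proportion of pairs $(u,v)\in X\times X$ with $\langle ux,vy\rangle Y\neq G$ is less than $1/\binom m2$.
\end{enumerate}
Then there are elements $x_i\in y_iG'$ that pairwise generate $G$.
\end{prop}

\begin{proof}
The hypotheses pass to quotients, and we use induction on $|G|$. There is nothing to prove if $G$ is abelian.

If $\Phi(G)\neq1$, take a solution modulo $\Phi(G)$ and adjust it by elements of $\Phi(G)$ so that $x_i\in y_iG'$. If $G$ has a non-abelian minimal normal subgroup $N$, take a solution modulo $N$ and multiply its members by independent random elements of $N\leq G'$. By (ii) the result pairwise generates $G$ with positive probability.

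We may therefore assume that $G$ is non-abelian, $\Phi(G)=1$ and $\soc(G)$ is abelian. Then $\soc(G)$ has a complement in $G$. The centralizer of $\soc(G)$ in this complement is normal in $G$, hence trivial, so $\soc(G)$ is self-centralizing. Choose a minimal normal subgroup $A$ with $|C_G(A)|$ least. It is complemented and non-central. Let $D\leq G'$ be the product of the minimal normal subgroups that are $G$-isomorphic to $A$.

We claim that no chief factor of $G/D$ is $G$-isomorphic to $A$. This is clear for the factors within $\soc(G)/D$. The group $G/\soc(G)$ is a subdirect product of the groups $G/C_G(B)$, where $B$ runs over the minimal normal subgroups. So each of its chief factors is $G$-isomorphic to a chief factor $X/Y$ with $Y\geq C_G(B)$ for some $B$. If $X/Y$ were $G$-isomorphic to $A$, we would have $C_G(A)\geq X>C_G(B)$, contrary to the choice of $A$. This proves the claim.

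Put $Z=Z^1(G,A)$. The restriction of $\zeta\in Z$ to $C_G(A)$ is a $G$-homomorphism to $A$. By the claim, it is zero as soon as $\zeta$ vanishes on $D$. Thus restriction embeds $Z/U$ in $\Hom_G(D,A)$. Since $D$ is a direct sum of copies of $A$, every $F$-linear map $\Hom_G(D,A)\to A$ is evaluation at an element of $D$. Therefore
\begin{equation}\label{eval}
\text{every $F$-linear map $Z\to A$ vanishing on $U$ is evaluation at some $d\in D$.}
\end{equation}

By induction there are $x_i\in y_iG'$ that pairwise generate $G$ modulo $D$, and so also modulo $C_G(A)$. Embed $Z$ in a space $V$ of dimension $2n$. By (i) there are $n$-dimensional subspaces $W_i\leq V$ with pairwise trivial intersections and with $W_i\cap U=U(x_i)$. Evaluation at $x_i$ induces an injection $(U+W_i)/W_i\to A$, which extends to an isomorphism $V/W_i\to A$. So there is a linear map $\varepsilon_i:V\to A$ with kernel $W_i$ such that $\varepsilon_i(\zeta)=\zeta(x_i)$ for all $\zeta\in U$. By \eqref{eval} there is $d_i\in D$ with
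$$\zeta(d_ix_i)=\zeta(d_i)+\zeta(x_i)=\varepsilon_i(\zeta)\qquad\text{for all }\zeta\in Z.$$
Hence, for $i\neq j$, no non-zero cocycle vanishes at both $d_ix_i$ and $d_jx_j$.

Suppose that these two elements lie in a maximal subgroup $M$. Then $M$ does not contain $D$, so it complements a minimal normal subgroup $B$ that is $G$-isomorphic to $A$. The map $bh\mapsto b$, for $b\in B$ and $h\in M$, is a non-zero cocycle vanishing on $M$. This is a contradiction, so the elements $d_ix_i$ pairwise generate $G$.
\end{proof}

We now choose the $y_i$. Assume that $G$ is non-cyclic and $\sigma(G)\geq m$. Write
$$G/G'=(G_0/G')\times\langle b\rangle,$$
where $G_0/G'$ is the product of the non-cyclic Sylow subgroups of $G/G'$. If a prime $r$ divides $|G_0:G'|$, then $G$ maps onto $C_r\times C_r$, so
\begin{equation}\label{primes}
r+1\geq\sigma(G)\geq m.
\end{equation}
The Frattini quotient of the Sylow $r$-subgroup of $G/G'$ is $C_r\times C_r$, which has $r+1$ subgroups of order $r$. So there are $a_1,\ldots,a_m$ that pairwise generate $G_0/G'$. Let $y_i\in G$ map to $a_ib$. These elements pairwise generate $G$ modulo $G'$, and each of them generates $G$ modulo $G_0$.

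\subsection{The bound}

Let $G$ be as in Theorem \ref{main} and put $m=\omega(G)+1\geq4$. We may assume that $\sigma(G)\geq m$, and we take the $y_i$ just constructed. The conclusion of Proposition \ref{lift} is false by the definition of $m$, and condition (ii) is vacuous. Hence there are a complemented non-central chief factor $A$ and elements $x_i\in y_iG'$ whose system $(A;C_A(x_1),\ldots,C_A(x_m))$ is not extendable.

Let $F=\End_G(A)$ and $n=\dim_FA$. Lemmas \ref{field} and \ref{large} give
$$|F|<m,\qquad n<24m\log m\leq m^4.$$
Apply Lemma \ref{clifford} to $H=G/C_G(A)$, with $H_0$ the image of $G_0$. It gives a divisor $t$ of $n$ with $\dim C_A(x_i)\leq n/t$ for all $i$. Lemma \ref{small}, with $c=n/t$, now shows that
$$t<16\log m.$$

If $t=n$, then Tomkinson's theorem gives $\sigma(G)\leq|A|+1\leq m^t$, since $A$ has more than one complement.

Otherwise $G$ has a normal subgroup $K$, not containing $G_0$, with
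$$|G:K|\leq t\,n^{13t/2}<m^{27t}.$$
If $G/K$ is non-cyclic, it is covered by its cyclic subgroups, so $\sigma(G)\leq|G:K|$. If $G/K$ is cyclic, then $K\geq G'$, so some prime divisor of $|G_0:G'|$ divides $|G:K|$. Then $\sigma(G)\leq|G:K|+1$ by \eqref{primes}.

In all cases $\sigma(G)\leq m^{27t}$, and therefore $\log\sigma(G)\leq432(\log m)^2$. Since $\omega(G)\geq3$, we have $\log m\leq1.27\log\omega(G)$. Thus $\log\sigma(G)\leq700(\log\omega(G))^2$, which proves Theorem \ref{main}.

\section{Proof of Theorem \ref{exact}}

If $q=2$ the result follows from $3\leq\omega(G)\leq\sigma(G)$. So let $m=q+1\geq4$. Choose $y_1,\ldots,y_{m-1}$ as before, but let $y_m$ map to $a_m$ instead of $a_mb$. The two direct factors of $G/G'$ have coprime orders, so $y_1,\ldots,y_m$ still pairwise generate $G$ modulo $G'$.

We check condition (i) of Proposition \ref{lift}. Let $A$ and $x_1,\ldots,x_m$ be as in that condition. If $n\geq24m\log m$, then Lemma \ref{large} applies. Otherwise $|F|\geq m-1$, and Lemma \ref{field} applies unless $|F|=q$, $n=1$ and $C_A(x_i)=0$ for all $i$. But if $|F|=q$ and $n=1$, then $G/C_G(A)$ is cyclic of order dividing $q-1$. By \eqref{primes}, $G_0$ then centralizes $A$. Since $x_m\in G_0$, we get $C_A(x_m)=A\neq0$. So (i) holds in every case, and $\omega(G)\geq q+1$. This proves Theorem \ref{exact}.

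To recover the theorem of \cite{LM}, let $G$ have Fitting height at most $2$, so that $H=G/C_G(A)$ is nilpotent. If $H$ is cyclic, then $|F|=|A|\geq q$ by Tomkinson's theorem. If not, then $H$ maps onto $C_r\times C_r$ for some prime $r$, and so $r\geq q$. A central element of $H$ of order $r$ belongs to $F^\times$, whence $|F|>q$.

We remark that extendability is also necessary for lifting. Let $H\neq1$ be a soluble irreducible group on $A$, with $F$ and $n$ as above, and let $G=A^n\rtimes H$. Then $Z^1(G,A)$ has dimension $2n$. If $x_1,\ldots,x_m$ pairwise generate $G$, then the kernels of evaluation at the $x_i$ extend their system at $A$. So the general equality $\omega(G)=\sigma(G)$ depends on the existence of partial spreads with prescribed intersections, in the range of fields and dimensions left out by Theorem \ref{exact}.

\section{Proof of Theorem \ref{general}}

We may assume $m\geq4$. Let $\sigma(G)$ be large in terms of $m$, and choose the $y_i$ as in Section 3. We verify the two conditions of Proposition \ref{lift}.

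If $A$ is a complemented non-central abelian chief factor, then $\sigma(G)<2|A|$ by \cite[Proposition 10]{DL}. So we may assume that $|A|\geq m^{24m\log m}$. Then $|F|\geq m$ or $n\geq24m\log m$, and (i) follows from Lemmas \ref{field} and \ref{large}.

For (ii) we may pass to $G/Y$, since this does not decrease $\sigma$ and does not increase $\delta$. So let $N=S^k$ be a minimal normal subgroup, with $S$ non-abelian simple. Put $C=C_G(N)$ and $L=G/C$. As $L$ is non-cyclic, $\sigma(G)\leq|L|\leq|\Aut(N)|$, so $|N|$ tends to infinity with $\sigma(G)$. Suppose that $\langle x,y\rangle N=G$ and choose $u,v\in N$ at random. If $\langle ux,vy\rangle\neq G$, then $ux$ and $vy$ lie in a maximal subgroup $M$ with $MN=G$.

If $M\geq C$, then the images of $ux$ and $vy$ do not generate $L$. By Gasch\"utz's lemma \cite{Ga}, the probability of this is independent of $x$ and $y$. It therefore equals the probability that two random elements fail to generate $L$, given that they generate $L$ modulo its socle. Lucchini and Morini \cite{LMo} proved that, for $2$-generated groups with a unique minimal normal subgroup, this probability tends to $0$ as the order of the socle tends to infinity.

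Now suppose that $M\not\geq C$, and let $R$ be the core of $M$. The primitive group $G/R$ has two minimal normal subgroups, namely $NR/R\cong N$ and $N'=C/R$. By Baer's theorem \cite[Theorem 1.1.7]{BE}, $M/R$ complements both of them and meets their product in the graph of an isomorphism $N\to N'$. Moreover $M/R$ is the normalizer of this graph. Since $R=C\cap C_G(N')$ and $N'$ is $G$-equivalent to $N$, there are at most $\delta_G(N)$ possibilities for $R$.

Fix $R$. The isomorphism $N\to N'$ intertwines the homomorphisms $G\to\Out(N)$ and $G\to\Out(N')$. So any two such isomorphisms differ by an automorphism of $N$ whose class centralizes the image of $G$ in $\Out(N)=\Out(S)\wr S_k$. This image is transitive on the $k$ coordinates, so its centralizer has order at most $k|\Out(S)|$. By the classification, $|\Out(S)|=O(\log|S|)$ (see \cite[Tables 5 and 6]{Atlas}). Hence there are $O(|N|\log|N|)$ possibilities for $M$ with the given core.

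Each such $M$ complements $N$, so it contains $ux$ and $vy$ with probability $|N|^{-2}$. These subgroups therefore contribute a total probability of
$$O\left(\frac{\delta_G(N)\log|N|}{|N|}\right)=O\left(\frac1{\log|N|}\right).$$
Both contributions tend to $0$, so (ii) holds once $\sigma(G)$ is large enough in terms of $m$. Proposition \ref{lift} gives $\omega(G)\geq m$, and Theorem \ref{general} is proved.

\end{document}
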